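\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\M}{\mathcal M}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\Sscr}{\mathscr S}
\newcommand{\Fscr}{\mathscr F}
\newcommand{\Pscr}{\mathscr P}
\newcommand{\one}{\mathbf 1}
\newcommand{\avg}[1]{\langle #1\rangle}
\newcommand{\ch}{\operatorname{ch}}

\title[Sharp vector-valued maximal inequalities]
{Sharp Vector-Valued Maximal Inequalities on Ball Quasi-Banach Function Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterize the Fefferman--Stein vector-valued maximal inequality on every ball quasi-Banach function space $X$, with no convexity assumption. The inequality holds as soon as its constant for a single number $N$ of functions is smaller than $N^{1/q}$, and this threshold is exact. We also find the optimal bounds for its constant. For a Banach space, with $a$ and $b$ the norms of the maximal operator on $X$ and $X'$, they are $\max\{a,b^{1/q}\}$ and $\max\{a,a^{1/q'}b^{1/q}\}$, and every intermediate order of magnitude occurs. These results strengthen a theorem of Sawano, Izuki, and Noi. The main tool is an extrapolation theorem that does not use the dual of $X$.
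\end{abstract}
\maketitle

\section{Introduction}

This paper determines when the vector-valued maximal inequality of Fefferman and Stein \cite{FS} holds on a function lattice, and how large its constant can be. For axis-parallel cubes $Q\subset\R^n$, write
\[
 \avg f_Q=\frac1{|Q|}\int_Qf,\qquad T_Qf=\avg{|f|}_Q\one_Q,\qquad \M f=\sup_QT_Qf.
\]
Let $X$ be a ball quasi-Banach function space (Definition~\ref{def}) with quasi-triangle constant $\kappa$. For $0<q<\infty$ and $N\in\N$, let $C_{q,N}(X)$ be the best constant in
\begin{equation}\label{FSq}
 \Big\|\Big(\sum_{j=1}^N(\M f_j)^q\Big)^{1/q}\Big\|_X
 \le C\Big\|\Big(\sum_{j=1}^N|f_j|^q\Big)^{1/q}\Big\|_X,
\end{equation}
and put $C_q(X)=\sup_NC_{q,N}(X)$. For $1\le q<\infty$, let $L_q(X)$ be the best constant in the linearized estimate
\begin{equation}\label{Lq}
 \Big\|\Big(\sum_{j}(T_{Q_j}f_j)^q\Big)^{1/q}\Big\|_X
 \le L\Big\|\Big(\sum_{j}|f_j|^q\Big)^{1/q}\Big\|_X
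\end{equation}
for all finite lists of cubes and functions. Let $S(X)$ be the supremum of the norms of $\A_\Sscr=\sum_{Q\in\Sscr}T_Q$ over the finite $1/2$-sparse subcollections $\Sscr$ of dyadic grids. Finally, set
\[
 a(X)=\|\M\|_{X\to X},\qquad b(X)=L_1(X).
\]
These constants lie in $[1,\infty]$, and we often omit $X$. If $X$ is a ball Banach function space, then
\[
 b(X)=\|\M\|_{X'\to X'},
\]
where $X'$ is the K\"othe associate space (Lemma~\ref{basic}).

Sawano, Izuki, and Noi \cite[Theorem~1.1]{SIN} proved that, for a ball Banach function space and $1<q<\infty$, the constant $C_q$ is finite exactly when $a$ and $b$ are. Their argument gives $b\lesssim C_q^{2m}$ for an integer $m>q$. Their quasi-Banach version is obtained by rescaling and requires $r$-convexity. For the weaker estimate \eqref{Lq}, Nieraeth \cite[Theorems~3.21 and~A]{N26} had obtained the equivalence for Banach function spaces in two cases. In the first, which rests on work of Rutsky, $X$ is $q$-convex. In the second, which rests on \cite{KLW}, $X$ is order continuous and $q=2$; there she proved $S\lesssim L_2^2\le ab$. The sparse characterization, with the bound $S\lesssim ab$, is in \cite[Lemma~3.4]{LN2}. Lerner gave a criterion for $b<\infty$ in terms of median maximal operators \cite{L25}, and showed that $a<\infty$ implies $b<\infty$ for $s$-concave Banach function spaces \cite{L26}.

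Our first result needs no additional assumption on $X$, and it admits much weaker forms of the vector-valued hypothesis.

\begin{theorem}[Characterization without convexity]\label{A}
For every ball quasi-Banach function space $X$ on $\R^n$, the following are equivalent.
\begin{enumerate}
\item[$(a)$] $a(X)<\infty$ and $b(X)<\infty$.
\item[$(b)$] $C_q(X)<\infty$ for some $q\in(1,\infty)$.
\item[$(c)$] $C_q(X)<\infty$ for every $q\in(1,\infty)$.
\item[$(d)$] $L_q(X)<\infty$ for some $q\in(1,\infty)$.
\item[$(e)$] $C_{q,N}(X)<N^{1/q}$ for one $q\in(0,\infty)$ and one $N\in\N$.
\item[$(f)$] $S(X)<\infty$.
\end{enumerate}
\end{theorem}

As far as we know, the sufficiency of $(e)$, and of $(d)$ in general, is new for Banach spaces too. The threshold in $(e)$ is exact, since $C_{q,N}(L^\infty)=N^{1/q}$. In $(d)$ one cannot restrict to pairwise disjoint cubes, even for weighted variable Lebesgue spaces \cite[Section~5]{GOR}. Some spaces satisfy $(a)$--$(f)$ without being $r$-convex for any $r>0$ (Proposition~\ref{ex1}). Outside the Banach setting, $b<\infty$ cannot be replaced by the boundedness of $\M$ on $X'$ (Proposition~\ref{ex2}).

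The second result is the optimal quantitative form of the equivalence.

\begin{theorem}[Sharp constants]\label{Bthm}
Let $1<q<\infty$ and $q'=q/(q-1)$. The implicit constants below depend only on $n$, $q$, and $\kappa$.
\begin{enumerate}
\item[$(i)$] Every ball quasi-Banach function space satisfies
\begin{align}
 \max\{a,b^{1/q}\}&\lesssim C_q\lesssim\max\{a,a^{1/q'}b^{1/q}\},\label{B1}\\
 \max\{a^{1/q'},b^{1/q}\}&\lesssim L_q\lesssim a^{1/q'}b^{1/q},\label{B2}\\
 \max\{a,b\}&\lesssim S\lesssim a\log(1+b)+b\log(1+a).\label{B3}
\end{align}
\item[$(ii)$] Let $\alpha,\beta\ge1$ and $\max\{\alpha,\beta^{1/q}\}\le\gamma\le\max\{\alpha,\alpha^{1/q'}\beta^{1/q}\}$. There is a ball Banach function space with $a\approx\alpha$, $b\approx\beta$, and $C_q\approx\gamma$. Each bound in \eqref{B2}, and the lower bound in \eqref{B3}, is also attained up to constants by such a space with $a\approx\alpha$ and $b\approx\beta$.
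\item[$(iii)$] For all $\alpha,\beta\ge1$ there is a ball Banach function space with $a\lesssim\alpha$, $b\lesssim\beta$, and $S\gtrsim\alpha\log(1+\beta)+\beta\log(1+\alpha)$.
\end{enumerate}
\end{theorem}

In particular, $\|\M\|_{X'\to X'}\lesssim C_q^{\,q}$, and the exponent is optimal. Also, $C_q\approx\|\M\|_{X\to X}$ whenever $b\le a$.

The third result treats all finite-dimensional lattices in place of $\ell^q_N$. Let $0<r\le1$. An \emph{$r$-lattice} is $Y=\R^N$ with a lattice quasi-norm such that $\|y+z\|_Y^r\le\|y\|_Y^r+\|z\|_Y^r$ and the coordinate vectors have norm one. Put $\nu(Y)=\|(1,\dots,1)\|_Y$. Let $C_Y(X)$ be the best constant in \eqref{FSq} with the quasi-norm of $Y$ in place of that of $\ell^q_N$.

\begin{theorem}[Dichotomy]\label{C}
Let $X$ be a ball quasi-Banach function space with $a(X)<\infty$, and let $Y$ be an $r$-lattice.
\begin{enumerate}
\item[$(i)$] If $b(X)=\infty$, then $\nu(Y)\le C_Y(X)\le a(X)\nu(Y)$.
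\item[$(ii)$] If $b(X)<\infty$, then $C_Y(X)\approx C_Y(L^2)$, with constants depending only on $X$ and $r$. Moreover, for $N\ge2$, with constants depending only on $X$ and $q$,
\[
 C_{q,N}(X)\approx\begin{cases}N^{1/q-1},&0<q<1,\\ \log N,&q=1,\\ 1,&1<q<\infty.\end{cases}
\]
\end{enumerate}
\end{theorem}

Thus a space on which $\M$ is bounded behaves, for all lattices at once, either like $L^\infty$ or like $L^2$.

The proofs have three main ingredients. A separation argument turns a family of weighted inequalities into one pointwise inequality, whose error term is absorbed by \eqref{Lq}. This gives extrapolation without duality in $X$. A convexity argument for the quotients $f_j/(\sum_i|f_i|^q)^{1/q}$ gives the weighted estimate behind the upper bound in \eqref{B1}. Finally, coloring the generations of a sparse family with $N$ colors turns condition $(e)$ into a strict contraction.

Section~\ref{s2} fixes the notation, and Section~\ref{s3} proves the extrapolation theorem. Section~\ref{s4} proves Theorem~\ref{Bthm}$(i)$, and Section~\ref{s5} proves Theorems~\ref{A} and~\ref{C}. The examples are in Section~\ref{s6}. Section~\ref{s7} treats other maximal operators.

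\section{Function spaces, averaging operators, and stopping families}\label{s2}

\subsection{Spaces and weights}
The following notion comes from \cite{SHYY}.

\begin{definition}\label{def}
A \emph{ball quasi-Banach function space} is a quasi-Banach space $X$ of measurable functions on $\R^n$, with $\|f+g\|_X\le\kappa(\|f\|_X+\|g\|_X)$ and the following properties. We put $\|f\|_X=\infty$ for $f\notin X$.
\begin{enumerate}
\item[$(i)$] $|g|\le|f|$ a.e.\ implies $\|g\|_X\le\|f\|_X$.
\item[$(ii)$] $0\le f_k\uparrow f$ a.e.\ implies $\|f_k\|_X\uparrow\|f\|_X$ (the Fatou property).
\item[$(iii)$] Indicators of balls belong to $X$.
\end{enumerate}
It is a \emph{ball Banach function space} if also $\kappa=1$ and $X$ embeds continuously in $L^1_{\rm loc}$.
\end{definition}

Completeness follows from the other axioms. We put $\|g\|_{X'}=\sup_{\|f\|_X\le1}\int|fg|$. In the Banach case, $X'$ is a ball Banach function space and $X''=X$ isometrically. See \cite{LN1} for these facts. For nonnegative functions we have
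\begin{equation}\label{fatou}
 \|\liminf_k g_k\|_X\le\liminf_k\|g_k\|_X,\qquad
 \Big\|\sum_{k\ge0}g_k\Big\|_X\le\sum_{k\ge0}\kappa^{k+1}\|g_k\|_X.
\end{equation}
Young's inequality, applied to normalized functions, gives
\begin{equation}\label{young}
 \|g^{1/q'}h^{1/q}\|_X\le\kappa\|g\|_X^{1/q'}\|h\|_X^{1/q}.
\end{equation}
If one of $a$, $L_q$, $S$ is finite, then $X\subset L^1_{\rm loc}$. We write $u(E)=\int_Eu$.

\begin{lemma}\label{basic}
We have $L_q\le\kappa a^{1/q'}b^{1/q}$ for $1<q<\infty$. If $X$ is a ball Banach function space, then $b=\|\M\|_{X'\to X'}$.
\end{lemma}

\begin{proof}
Let $u=(\sum_j|f_j|^q)^{1/q}$ and $h_j=|f_j|^qu^{1-q}$, with $h_j=0$ where $u=0$. Then $\sum_jh_j=u$, and H\"older's inequality gives
\[
 \Big(\sum_j(T_{Q_j}f_j)^q\Big)^{1/q}\le(\M u)^{1/q'}\Big(\sum_jT_{Q_j}h_j\Big)^{1/q}.
\]
The first assertion follows from \eqref{young}.

Next, $\int|g|\sum_jT_{Q_j}f_j\le\int(\M g)\sum_j|f_j|$, so $X''=X$ gives $b\le\|\M\|_{X'\to X'}$. Conversely, given $g\in X'$ and $Q_1,\dots,Q_N$, partition $\R^n$ into sets $E_j$ on which $\max_iT_{Q_i}g=T_{Q_j}g$. Then
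\[
 \int|f|\max_jT_{Q_j}g=\int|g|\sum_jT_{Q_j}(f\one_{E_j})\le b\|f\|_X\|g\|_{X'}.
\]
Countably many cubes suffice to compute $\M g$, so monotone convergence finishes the proof.
\end{proof}

A weight is a locally integrable function that is positive a.e. Put
\[
 [w]_{A_q}=\sup_Q\avg w_Q\avg{w^{1-q'}}_Q^{q-1}\quad(q>1),\qquad
 [w]_{A_1}=\sup_Q\avg w_Q\|w^{-1}\|_{L^\infty(Q)}.
\]
For $1<q<\infty$ and $[w]_{A_q}<\infty$, we have
\begin{equation}\label{buckley}
 a(L^q(w))\lesssim[w]_{A_q}^{1/(q-1)},\qquad b(L^q(w))\lesssim[w]_{A_q}.
\end{equation}
The first estimate is Buckley's theorem \cite{B}. The second is the same theorem for the associate space $L^{q'}(w^{1-q'})$. We also use the classical estimates $a(L^p)\approx p'$ and $b(L^p)\approx p$, which hold uniformly for $1<p<\infty$.

\subsection{Dyadic grids and stopping families}
A collection $\Sscr$ of cubes is \emph{$1/2$-sparse} if there are pairwise disjoint sets $E_Q\subset Q$ with $|E_Q|\ge|Q|/2$. A finite subcollection $\Pscr$ of a dyadic grid is an \emph{$\eta$-tree} if, for each $P\in\Pscr$, the set
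\[
 E_P=P\setminus\bigcup\{P'\in\Pscr:P'\subsetneq P\}
\]
has measure at least $(1-\eta)|P|$. Every $1/2$-tree is $1/2$-sparse.

Write $\M_\Fscr f=\sup_{Q\in\Fscr}T_Qf$, and let $\M_P$ be the maximal operator over the dyadic subcubes of a cube $P$. For $\Fscr$ in a dyadic grid and $v\ge0$, we have the inequality of \cite{FS},
\begin{equation}\label{FSw}
 \int(\M_\Fscr g)^qv\le2^qq'\int|g|^q\M_\Fscr v\qquad(1<q<\infty).
\end{equation}
It follows by interpolation from $\lambda v(\{\M_\Fscr g>\lambda\})\le\int|g|\M_\Fscr v$, which is seen by summing over maximal cubes.

Call $\Fscr$ \emph{full} if, for some $\ell>0$, it consists of all cubes of a grid that have side at least $\ell$ and lie in one of finitely many disjoint cubes of that grid. Every finite subcollection of a grid lies in a full one. There are $3^n$ grids such that each cube $Q$ is contained in a cube of volume at most $6^n|Q|$ from one of them (see \cite[Section~2.3]{SIN}). By the Fatou property, we may therefore replace $\M$ by $\M_\Fscr$, with $\Fscr$ full, when bounding $a$, $C_q$, or $C_Y$ from above. When bounding $b$, we may assume that the cubes are distinct and lie in one grid. The losses depend only on $n$, $\kappa$, and $r$.

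Let $\Fscr$ be a finite subcollection of a grid. Suppose that a stopping condition on pairs $P'\subsetneq P$ in $\Fscr$ is given, and let $\ch(P)$ consist of the maximal $P'$ that satisfy it. The \emph{stopping family} $\Pscr$ consists of the maximal cubes of $\Fscr$, their children, the children of these, and so on. For $P\in\Pscr$, let $\Fscr(P)$ consist of the cubes of $\Fscr$ that lie in $P$ but in no child of $P$. These collections partition $\Fscr$. We abbreviate $\M^P=\M_{\Fscr(P)}$.

For $u\ge0$, the condition $\avg u_{P'}>2\avg u_P$ yields the \emph{principal cubes} of $u$. They form a $1/2$-tree and satisfy
\begin{equation}\label{principal}
 \avg u_Q\le2\avg u_P\quad(Q\in\Fscr(P)),\qquad
 \tfrac12\M_\Fscr u\le\A_\Pscr u\le2\M_\Fscr u.
\end{equation}
The next lemma is another standard stopping argument.

\begin{lemma}\label{dom}
Let $\Fscr$ be a finite subcollection of a grid, let $0\le h_Q\in L^1_{\rm loc}$, and put $u=\sum_{Q\in\Fscr}h_Q$. For each $0<\eta<1$ there is an $\eta$-tree $\Pscr$ with $\sum_{Q\in\Fscr}T_Qh_Q\le\eta^{-1}\A_\Pscr u$.
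\end{lemma}

\begin{proof}
Stop when $\sum_{P'\subseteq Q\subseteq P}\avg{h_Q}_Q>\eta^{-1}\avg u_P$. Since $\int\sum_{Q\subseteq P}T_Qh_Q\le u(P)$, Chebyshev's inequality shows that the children of $P$ have total measure at most $\eta|P|$. For $x\in P$, the smallest cube of $\Fscr(P)$ containing $x$ either equals $P$ or fails the stopping condition. Hence $\sum_{Q\in\Fscr(P)}T_Qh_Q\le\eta^{-1}T_Pu$. Now sum over $P$.
\end{proof}

\section{Extrapolation obtained from the linearized estimate}\label{s3}

In this section $\B$ is any \emph{basis}, that is, a family of nonempty bounded open sets covering $\R^n$. The quantities $L_q(X)$ and $[w]_{A_q}$ are formed with $\B$ in place of the cubes.

Producing weights from vector-valued inequalities by separation is an idea of Maurey and Rubio de Francia; see \cite[Chapter~VI]{GR}. Kalton, Lorist, and Weis \cite{KLW} carried it out for $q=2$ on order-continuous Banach function spaces without assuming $2$-convexity. The general extrapolation theorems known to us, such as \cite{N23,Cao}, concern spaces that are normed, at least after rescaling. The next theorem has no such restriction.

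\begin{theorem}[Extrapolation without convexity]\label{ext}
Let $X$ be a ball quasi-Banach function space, let $1\le q<\infty$, and suppose that $L=L_q(X)<\infty$. Let $F,G\ge0$ be measurable. If
\[
 \int F^qw\le\int G^qw
\]
for every weight with $[w]_{A_q}\le(2\kappa L)^q$, then $\|F\|_X\le2\kappa^2\|G\|_X$.
\end{theorem}

\begin{proof}
We may assume that $G\in X$ and, by the Fatou property, that $F$ is bounded with bounded support. By \eqref{fatou}, a suitable series of indicators of balls defines $\xi\in X$ that is bounded below by a positive constant on each ball. Put $K=2\kappa L$ and $U=G^q+\xi^q$. Let $V$ be the real Banach space of functions with norm $\|\psi/U\|_{L^\infty}$.

For finite lists of sets $B_j\in\B$ and bounded functions $h_j\ge0$ with bounded support, put
\[
 H=\Big(\sum_jh_j^q\Big)^{1/q},\qquad \widetilde H=\Big(\sum_j(T_{B_j}h_j)^q\Big)^{1/q}.
\]
The functions $\widetilde H^q-K^qH^q$ form a convex cone $\mathcal K\subset V$. Fix $\varepsilon,\delta>0$, and let $\mathcal D\subset V$ be the convex set of all $\varphi$ with $0\le\varphi\le F^q$ and $\int(F^q-\varphi)<\delta$.

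\emph{Step 1. A pointwise inequality.}
We claim that
\begin{equation}\label{pt}
 \varphi+K^qH^q\le G^q+\varepsilon U+\widetilde H^q\quad\text{a.e.}
\end{equation}
for some $\varphi\in\mathcal D$ and some pair $H,\widetilde H$ as above.

Suppose not. Then the convex set $\mathcal D-G^q-\mathcal K$ misses the open convex set $O=\{\psi\in V:\operatorname{ess\,sup}\psi/U<\varepsilon\}$. By the Hahn--Banach theorem, some nonzero $\Lambda\in V^*$ satisfies
\[
 \Lambda(\varphi-G^q-k)\ge\sup_O\Lambda\qquad(\varphi\in\mathcal D,\ k\in\mathcal K).
\]
Since $O$ contains all nonpositive elements, $\Lambda$ is positive. Since $O$ is a neighborhood of $0$, the supremum is positive. As $\mathcal K$ is a cone, it follows that
\begin{equation}\label{sep}
 \Lambda\le0\ \text{ on }\mathcal K,\qquad \Lambda(\varphi)>\Lambda(G^q)\quad(\varphi\in\mathcal D).
\end{equation}

Apply the Yosida--Hewitt decomposition \cite{YH} to the positive functional $\Lambda(U\,\cdot)$ on $L^\infty$. It gives $\Lambda(\psi)=\int\psi w+\Lambda_s(\psi)$, where $w\ge0$, $Uw\in L^1$, and $\Lambda_s\ge0$. It also gives sets $\Omega_i\uparrow\R^n$, up to a null set, with $\Lambda_s(\psi\one_{\Omega_i})=0$ for all $\psi\in V$. In particular, $w\in L^1_{\rm loc}$. For large $i$ we have $F^q\one_{\Omega_i}\in\mathcal D$, so
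\begin{equation}\label{contra}
 \int F^qw\ge\Lambda(F^q\one_{\Omega_i})>\Lambda(G^q)\ge\int G^qw.
\end{equation}
Let $B\in\B$, and let $h\ge0$ be bounded and vanish outside $B$. By \eqref{sep},
\[
 \int\big(T_B(h\one_{\Omega_i})\big)^qw
 \le\Lambda\big((T_B(h\one_{\Omega_i}))^q\big)
 \le K^q\Lambda(h^q\one_{\Omega_i})\le K^q\int h^qw.
\]
Letting $i\to\infty$ gives
\begin{equation}\label{test}
 \avg h_B^q\,w(B)\le K^q\int_Bh^qw.
\end{equation}

The choice $h=\one_{B\cap\{w=0\}}$ shows that on each $B$ either $w=0$ a.e.\ or $w>0$ a.e. The unions of the sets of these two kinds are disjoint open sets covering $\R^n$. Since $w\ne0$ by \eqref{contra}, connectedness gives $w>0$ a.e. If $q>1$, take $h=\min\{w^{1-q'},i\}\one_B$ in \eqref{test}, use $h^qw\le h$, and let $i\to\infty$. If $q=1$, take indicators of subsets of $B$. In both cases $[w]_{A_q}\le K^q$. Thus \eqref{contra} contradicts the hypothesis, and the claim follows.

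\emph{Step 2. Absorption.}
Put $G_\varepsilon=(G^q+\varepsilon U)^{1/q}$. By \eqref{pt}, both $\varphi^{1/q}$ and $KH$ are at most $G_\varepsilon+\widetilde H$. The number $\sigma=\|G_\varepsilon+\widetilde H\|_X$ is finite, and
\[
 \sigma\le\kappa\|G_\varepsilon\|_X+\kappa L\|H\|_X\le\kappa\|G_\varepsilon\|_X+\sigma/2.
\]
Hence $\|\varphi^{1/q}\|_X\le2\kappa\|G_\varepsilon\|_X$. With $\delta=2^{-i}$, the corresponding functions $\varphi$ tend to $F^q$ a.e. Therefore \eqref{fatou} gives
\[
 \|F\|_X\le2\kappa\|G_\varepsilon\|_X\le2\kappa^2\big(\|G\|_X+\varepsilon^{1/q}\|G+\xi\|_X\big).
\]
Let $\varepsilon\to0$.
\end{proof}

Until Section~\ref{s7}, the basis consists of the cubes.

\section{Two weighted inequalities and the proof of Theorem~\ref{Bthm}$(i)$}\label{s4}

\subsection{The vector-valued maximal operator}

\begin{proposition}\label{two}
Let $1<q<\infty$ and let $\Fscr$ be full. Let $f_j,v\ge0$ and $u>0$ be locally integrable, with $\sum_{j=1}^Nf_j^q\le u^q$. Put
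\[
 \Psi=(\M_\Fscr u)^{1-q}\sum_j(\M_\Fscr f_j)^q
\]
on $\bigcup\Fscr$, and $\Psi=0$ elsewhere. Then, with a constant depending only on $n$ and $q$,
\[
 \int\Psi v\lesssim\int(\M_\Fscr u)v+\int u\,\M_\Fscr v.
\]
\end{proposition}

\begin{proof}
Replacing $f_j$ and $u$ by their averages on the minimal cubes of $\Fscr$ changes neither side. By Minkowski's inequality, it preserves the hypothesis. So we assume that these functions are constant on the minimal cubes. Let $\Pscr$ be the principal cubes of $u$. Then
\begin{equation}\label{cz}
 u\le2\avg u_P\ \text{ on }E_P,\qquad\avg u_{P'}\le2^{n+1}\avg u_P\quad(P'\in\ch(P)).
\end{equation}
Put $\phi_{j,P}=\avg{f_j}_P/\avg u_P$, so that $\sum_j\phi_{j,P}^q\le1$. For $P'\in\ch(P)$ put
\[
 \gamma_{P'}=\sum_j(\phi_{j,P'}-2\phi_{j,P})_+^q\le1,
\]
and put $\gamma_P=0$ for the maximal cubes.

\emph{Step 1. A Carleson condition.}
For $s,t\ge0$, let $\Delta(t,s)=t^q-s^q-qs^{q-1}(t-s)\ge0$. This function decreases in $s\in[0,t]$. Comparison with $s=t/2$ gives
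\[
 \Delta(t,s)\ge c_q(t-2s)_+^q,\qquad c_q=1-(q+1)2^{-q}>0.
\]
Fix $P\in\Pscr$. Let $\psi_j$ equal $f_j/u$ on $E_P$ and $\phi_{j,P'}$ on each child $P'$. Its mean over $P$ with respect to $u\,dx$ is $\phi_{j,P}$. With $D_P=u(P)(1-\sum_j\phi_{j,P}^q)\in[0,u(P)]$, we obtain
\begin{align*}
 c_q\sum_{P'\in\ch(P)}\gamma_{P'}u(P')
 &\le\sum_j\int_P\Delta(\psi_j,\phi_{j,P})\,u
 =\int_P\sum_j\psi_j^q\,u-u(P)\sum_j\phi_{j,P}^q\\
 &\le D_P-\sum_{P'\in\ch(P)}D_{P'}.
\end{align*}
The right-hand side telescopes. Hence, for every $R\in\Pscr$,
\[
 \sum_{P\in\Pscr,\,P\subseteq R}\gamma_Pu(P)\le(1+c_q^{-1})u(R).
\]
Put $v_P^*=\max\{\avg v_Q:P\subseteq Q\in\Fscr\}$. The maximal cubes $R\in\Pscr$ with $v_R^*>\lambda$ are disjoint and lie in $\{\M_\Fscr v>\lambda\}$. Summing the last estimate over them and integrating in $\lambda$ gives
\begin{equation}\label{carl}
 \sum_{P\in\Pscr}\gamma_Pu(P)v_P^*\lesssim\int u\,\M_\Fscr v.
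\end{equation}

\emph{Step 2. Decomposition of the maximal functions.}
Define
\[
 g_{j,P}=f_j\one_{E_P}+\sum_{P'\in\ch(P)}(\phi_{j,P'}-2\phi_{j,P})_+\avg u_{P'}\one_{P'}.
\]
A cube $Q\in\Fscr(P)$ contains each child of $P$ that it meets. Therefore
\[
 \avg{f_j}_Q\le\avg{g_{j,P}}_Q+2\phi_{j,P}\avg u_Q\le\avg{g_{j,P}}_Q+4\avg{f_j}_P.
\]
Since $\M_\Fscr u\ge\avg u_P$ on $P$ and $\sum_j\avg{f_j}_P^q\le\avg u_P^q$, it follows that
\[
 \Psi\lesssim\A_\Pscr u+\sum_{P\in\Pscr}\avg u_P^{1-q}\sum_j(\M^Pg_{j,P})^q.
\]
The first term is at most $2\M_\Fscr u$. On a child $P'$ we have $\M^Pv\le v_{P'}^*$. Thus \eqref{FSw} and \eqref{cz} give
\[
 \avg u_P^{1-q}\sum_j\int(\M^Pg_{j,P})^qv
 \lesssim\int_{E_P}u\,\M_\Fscr v+\sum_{P'\in\ch(P)}\gamma_{P'}u(P')v_{P'}^*.
\]
Sum over $P$, and use \eqref{carl} and the disjointness of the sets $E_P$.
\end{proof}

\subsection{Sparse operators}
The next proof uses two families of principal cubes in parallel, a familiar device in two-weight theory.

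\begin{proposition}\label{sp}
Let $[u]_{A_1}\le A$ and $[v]_{A_1}\le B$. For every finite $1/2$-sparse subcollection $\Sscr$ of a grid,
\[
 \int(\A_\Sscr u)v\lesssim\big(A\log(1+B)+B\log(1+A)\big)\int uv.
\]
\end{proposition}

\begin{proof}
The left-hand side is $\sum_{Q\in\Sscr}\avg u_Q\avg v_Q|Q|$. Form the principal cubes of $u$ and of $v$ within $\Sscr$. For $Q\in\Sscr$, let $P(Q)$ and $R(Q)$ be the smallest principal cubes of $u$ and $v$, respectively, that contain $Q$. By symmetry it suffices to sum over those $Q$ with $P(Q)\subseteq R(Q)$.

For such a cube, with $P=P(Q)$, we have $\avg u_Q\le2\avg u_P$ and $\avg v_Q\le2\avg v_{R(Q)}\le2B\avg v_P$. By sparseness and the weak type $(1,1)$ of $\M_P$, the cubes with a given $P$ contribute at most
\[
 4\avg u_P\int_P\min\{\M_Pv,2B\avg v_P\}\le4\big(1+\log(2B)\big)\avg u_Pv(P).
\]
By \eqref{principal}, $\sum_P\avg u_Pv(P)\le2\int(\M u)v\le2A\int uv$.
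\end{proof}

\subsection{Proof of Theorem~\ref{Bthm}$(i)$}
\emph{Step 1. Lower bounds.}
Suppose that $L_q<\infty$. Apply Theorem~\ref{ext} and \eqref{buckley} to the pairs
\[
 \big(\M f,\ cL_q^{q'}|f|\big),\qquad\Big(\sum_jT_{Q_j}f_j,\ cL_q^q\sum_j|f_j|\Big),
\]
where $c=c(n,q,\kappa)$ is large. This gives $a\lesssim L_q^{q'}$ and $b\lesssim L_q^q$. Since $a\le C_q$ and $L_q\le C_q$, the lower bounds in \eqref{B1} and \eqref{B2} follow. The lower bound in \eqref{B3} follows from \eqref{principal} and Lemma~\ref{dom} with $\eta=1/2$.

\emph{Step 2. Upper bounds.}
Assume $a,b<\infty$. The upper bound in \eqref{B2} is in Lemma~\ref{basic}.

For \eqref{B1}, let $f_j\ge0$ and $0\ne u_0=(\sum_jf_j^q)^{1/q}\in X$. Adding a small positive element of $X$, we find $u>0$ with $u\ge u_0$ and $\|u\|_X\le2\kappa\|u_0\|_X$. If $[v]_{A_1}\le2\kappa b$, Proposition~\ref{two} gives $\int\Psi v\lesssim\int(\M u+bu)v$. Theorem~\ref{ext} with exponent one yields $\|\Psi\|_X\lesssim(a+b)\|u\|_X$. By \eqref{young},
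\[
 \Big\|\Big(\sum_j(\M_\Fscr f_j)^q\Big)^{1/q}\Big\|_X
 \le\kappa\|\M u\|_X^{1/q'}\|\Psi\|_X^{1/q}\lesssim a^{1/q'}(a+b)^{1/q}\|u_0\|_X.
\]
This proves \eqref{B1}.

For \eqref{B3}, let $0\ne f\in X$ and use the Rubio de Francia series $u=\sum_{k\ge0}(2\kappa a)^{-k}\M^kf$, where $\M^0f=|f|$. Then $u\ge|f|$ and $[u]_{A_1}\le2\kappa a$, and $\|u\|_X\le2\kappa\|f\|_X$ by \eqref{fatou}. Proposition~\ref{sp} and Theorem~\ref{ext} with exponent one give the required bound for $\|\A_\Sscr u\|_X$.
\qed

\section{A finite criterion and the proofs of Theorems~\ref{A} and~\ref{C}}\label{s5}

\subsection{Contraction along a tree}
Lerner \cite{L26} obtained geometric decay along stopping generations from $s$-concavity. Here the decay comes from one finite-dimensional estimate. The resulting dichotomy resembles the one for median maximal operators in \cite{L25}.

\begin{lemma}\label{contr}
Suppose that $C_Y(X)<\nu(Y)$ for some $r$-lattice $Y$. Then there is $\eta\in(0,1)$ such that, for each $0<s\le1$,
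\begin{equation}\label{tree}
 \Big\|\Big(\sum_{P\in\Pscr}(T_Pu)^s\Big)^{1/s}\Big\|_X\le c\,\|u\|_X
\end{equation}
for all $\eta$-trees $\Pscr$ and all $u\in X$, with $c$ independent of $\Pscr$ and $u$.
\end{lemma}

\begin{proof}
Let $N=\dim Y$, and note that $a\le C_Y(X)<\infty$. Choose $\eta$ so that
\[
 \theta=\frac{C_Y(X)}{(1-\eta)\nu(Y)}<1.
\]
We may assume $u\ge0$. Let $P_0\supsetneq\dots\supsetneq P_m$ be the cubes of $\Pscr$ containing a point $x$. The index $i$ depends only on the cube $P_i$, and we call it the generation of that cube. For $k\ge0$ define
\[
 g_k(x)=\max\{\avg u_{P_i}:0\le i\le m-k\},
\]
where the maximum of the empty set is zero. Then $\M u\ge g_0\ge g_1\ge\cdots$ and $\sum_P(T_Pu)^s\le\sum_kg_k^s$.

Fix $k$. For $1\le j\le N$, let $f_j$ be the restriction of $g_k$ to the union of the sets $E_P$ for which the generation of $P$ is congruent to $j$ modulo $N$. These functions have disjoint supports, so $\|(f_j)_j\|_Y\le g_k$.

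Suppose that $g_{k+N}(x)=\avg u_{P_i}$ with $i+k+N\le m$. Then $g_k\ge\avg u_{P_i}$ on all of $P_{i+k}$. Every residue occurs among the generations of $P_{i+k},\dots,P_{i+k+N-1}$. Averaging over these cubes gives
\[
 \M f_j(x)\ge(1-\eta)g_{k+N}(x)\qquad(1\le j\le N).
\]
Hence $(1-\eta)\nu(Y)\|g_{k+N}\|_X\le C_Y(X)\|g_k\|_X$, that is, $\|g_{k+N}\|_X\le\theta\|g_k\|_X$.

Choose a multiple $J$ of $N$ with $\theta^{J/N}\le(4\kappa)^{-1}$. Pointwise,
\[
 \Big(\sum_kg_k^s\Big)^{1/s}\le\Big(\frac{J}{1-2^{-s}}\Big)^{1/s}\sum_{i\ge0}2^ig_{iJ}.
\]
By \eqref{fatou}, the last series has quasi-norm at most $2\kappa\|g_0\|_X\le2\kappa a\|u\|_X$.
\end{proof}

Lemma~\ref{contr} with $s=1$, together with Lemma~\ref{dom}, shows that
\begin{equation}\label{gap}
 C_Y(X)<\nu(Y)\quad\Longrightarrow\quad a(X),\,b(X)<\infty.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{A}]
Conditions $(a)$--$(d)$ and $(f)$ are equivalent by Theorem~\ref{Bthm}$(i)$. Condition $(b)$ gives $(e)$ for large $N$. Finally, $(e)$ implies $(a)$ by \eqref{gap} with $Y=\ell^q_N$.
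\end{proof}

\subsection{Lattice-valued estimates}
The next lemma adapts the sparse domination of H\"anninen and Lorist \cite{HL} to quasi-normed lattices.

\begin{lemma}\label{lat}
Suppose that $X$ satisfies \eqref{tree} with $s=r$ for all $\eta$-trees. Let $Y$ be an $r$-lattice and $Q=[0,1)^n$. Suppose that
\begin{equation}\label{loc}
 \big|\{x\in Q:\|(\M_Qg_j(x))_j\|_Y>\lambda\}\big|\le\tfrac\eta2|Q|
\end{equation}
whenever $g_j\ge0$ and $\|(g_j)_j\|_Y\le\one_Q$. Then $C_Y(X)\lesssim\lambda$, with a constant independent of $Y$.
\end{lemma}

\begin{proof}
By translation and dilation, \eqref{loc} holds for all cubes. Let $f_j\ge0$, let $u=\|(f_j)_j\|_Y\in X$, and let $\Fscr$ be full. Put $\tau=2^{n+1}/\eta$. Stop when
\[
 \avg u_{P'}>\frac2\eta\avg u_P\qquad\text{or}\qquad
 \Big\|\Big(\max_{Q\in\Fscr,\ P'\subseteq Q\subseteq P}\avg{f_j}_Q\Big)_j\Big\|_Y>\lambda\tau\avg u_P.
\]
The children of the first kind have total measure at most $\eta|P|/2$.

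The children of $P$ and the minimal cubes of $\Fscr$ in $E_P$ partition $P$. Each piece $R$ satisfies $\avg u_R\le\tau\avg u_P$. The vector $(\avg{f_j}_R)_j$ lies in $\avg u_R$ times the convex hull of the compact set $\{y\ge0:\|y\|_Y\le1\}$. It is therefore the mean over $R$ of a nonnegative simple function of $Y$-norm at most $\avg u_R$. Combining these functions gives $(g_j)_j$ with $\|(g_j)_j\|_Y\le\tau\avg u_P\one_P$ and with the same mean as $(f_j)_j$ on every piece.

By \eqref{loc}, the children of the second kind also have total measure at most $\eta|P|/2$. Thus $\Pscr$ is an $\eta$-tree. The exceptional set in \eqref{loc} is not all of $P$, so $\|(\avg{f_j}_P)_j\|_Y\le\lambda\tau\avg u_P$. Together with the stopping rule, this gives $\|(\M^Pf_j)_j\|_Y\le\lambda\tau T_Pu$. Hence
\[
 \|(\M_\Fscr f_j)_j\|_Y^r\le(\lambda\tau)^r\sum_{P\in\Pscr}(T_Pu)^r,
\]
and \eqref{tree} finishes the proof.
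\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
In $(i)$, the lower bound is \eqref{gap}. The upper bound follows from $\M f_j\le\M(\|(f_i)_i\|_Y)$.

In $(ii)$, $X$ satisfies condition $(e)$. Lemma~\ref{contr} therefore gives $\eta=\eta(X)$ for which \eqref{tree} holds for every $s$. Let $Z$ be any ball quasi-Banach function space with $a(Z)<\infty$. For $g_j$ and $Q$ as in \eqref{loc}, the function $\Phi=\|(\M_Qg_j)_j\|_Y$ satisfies
\[
 \avg\Phi_Q\|\one_Q\|_Z\le a(Z)\|\Phi\|_Z\le a(Z)C_Y(Z)\|\one_Q\|_Z.
\]
Chebyshev's inequality and Lemma~\ref{lat} give $C_Y(X)\lesssim a(Z)C_Y(Z)$. Taking $Z=L^2$, and then exchanging the two spaces, proves $C_Y(X)\approx C_Y(L^2)$.

Now let $Y=\ell^q_N$. The case $q>1$ is part of Theorem~\ref{A}. For $q\le1$ the functions in \eqref{loc} satisfy $\sum_jg_j\le1$. If $q<1$, Kolmogorov's inequality gives
\[
 \avg{\Phi^q}_Q\le\frac1{1-q}\sum_j\avg{g_j}_Q^q\le\frac{N^{1-q}}{1-q}.
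\]
If $q=1$, H\"older's and Doob's inequalities give $\avg\Phi_Q\le p'N^{1/p'}$ for $1<p<\infty$, and we take $p'=1+\log N$. The upper bounds follow from Lemma~\ref{lat}.

For the lower bounds we use the classical example in \cite[p.~75]{St}, as in \cite{SIN}. Put $m=\lfloor N^{1/n}\rfloor$, and let the $f_j$ be the indicators of the $m^n$ congruent subcubes of $Q$. For $x\in Q$ and $k\le m^n$, some cube containing $x$ is a union of between $k$ and $2^nk$ of them. Hence the $k$th largest of the numbers $\M f_j(x)$ is at least $(2^nk)^{-1}$. This gives $C_{q,N}\ge2^{-n}(\sum_{k\le m^n}k^{-q})^{1/q}$, as required.
\end{proof}

\section{Sharpness and counterexamples}\label{s6}

\subsection{Proof of Theorem~\ref{Bthm}$(ii)$}
Let $1\le t\le\min\{\alpha,\beta\}$. Put $p'=2\alpha$ and $r=4\beta/t$, so that $p\le2<r$. Let $\omega=t$ on $\{x_n>0\}$ and $\omega=1$ elsewhere, and define
\[
 \|f\|_Z=\|f\omega\|_{L^r},\qquad\|f\|_X=\max\{\|f\|_{L^p},\|f\|_Z\}.
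\]
Each of our constants for $X$ is at most the larger of its values for $L^p$ and $Z$. For $a,b,L_q,C_q$ equality holds. Indeed, the two norms scale differently, so a dilation of bounded test functions with bounded support makes either norm the dominant one.

By part $(i)$, for $L^p$ we have $a\approx C_q\approx S\approx\alpha$, $b\approx1$, and $L_q\approx\alpha^{1/q'}$. Comparing $Z$ with $L^r$ and using part $(i)$, we get
\[
 a(Z)\lesssim t,\qquad b(Z),\,S(Z)\lesssim tr,\qquad L_q(Z)\le C_q(Z)\lesssim tr^{1/q}.
\]
For the reverse bounds, let $Q_k=[-2^{-k},2^{-k}]^n$ and $m=\lceil r\rceil$. For $0\le k<m$, let $f_k$ be the indicator of $(Q_k\setminus Q_{k+1})\cap\{x_n<0\}$. These functions have disjoint supports, $\|\sum_kf_k\|_Z\le2^n$, and $T_{Q_k}f_k\ge1/4$ on $Q_m$. Since $\|\one_{Q_m}\|_Z\ge4^{-n}t$, we obtain $L_s(Z)\gtrsim tr^{1/s}$ for $s=1$ and $s=q$. Consequently,
\begin{gather*}
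 a(X)\approx\alpha,\qquad b(X)\approx\beta,\qquad S(X)\approx\max\{\alpha,\beta\},\\
 C_q(X)\approx\max\{\alpha,t^{1/q'}\beta^{1/q}\},\qquad
 L_q(X)\approx\max\{\alpha^{1/q'},t^{1/q'}\beta^{1/q}\}.
\end{gather*}
As $t$ varies, the expression for $C_q$ takes every admissible value $\gamma$. The choice $t=1$ attains the lower bound in \eqref{B2}. If $\alpha\le\beta$, the choice $t=\alpha$ attains the upper bound. If $\alpha>\beta$, construct the space for $(\beta,\alpha,q')$ and pass to its associate space. Here we use
\begin{equation}\label{dual}
 a(X')=b(X),\quad b(X')=a(X),\quad L_q(X')=L_{q'}(X),\quad S(X')=S(X),
\end{equation}
which follow from Lemma~\ref{basic} and the self-adjointness of averaging.
\qed

\subsection{Proof of Theorem~\ref{Bthm}$(iii)$}
By \eqref{dual} we may assume $\alpha\ge\beta$. Then it suffices to achieve $S\gtrsim\alpha\log(1+\beta)$. Let $m$ be the least integer with $\mu:=4^{mn}\ge2\beta$.

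\emph{Step 1. A weight.}
Let $Q_0=[0,1)^n$ be the cube of generation $0$. Cut each cube of generation $k$ into $\mu$ congruent cubical cells. In each cell $z+[0,\ell)^n$, declare $z+[\ell/4,\ell/2)^n$ to be of generation $k+1$. Let $\Omega_k$ be the union of generation $k$, so that $|\Omega_k|=4^{-nk}$. Put
\[
 \rho=4^n\Big(1-\frac1{2\alpha}\Big)\ge2,\qquad u=1+\sum_{k\ge1}\rho^k\one_{\Omega_k}.
\]
Then $u(Q_0)=2\alpha$, and on $\Omega_k\setminus\Omega_{k+1}$ the function $u$ is a constant in $[\rho^k,2\rho^k]$.

We claim that $\M u\lesssim\alpha u$ a.e. Given $x$, let $k\ge0$ be least with $x\notin\Omega_{k+1}$, and let $Q\ni x$ be a cube. If $Q$ meets a cube $P$ of generation $k+2$, it crosses the margin between $P$ and the boundary of its cell. So the side of $Q$ is at least that of $P$, and $P\subset3Q$. Hence $|Q\cap\Omega_{k+2+i}|\le3^n4^{-ni}|Q|$ for $i\ge0$, and
\[
 \avg u_Q\le2\rho^{k+1}+3^n\rho^{k+2}\cdot2\alpha\lesssim\alpha u(x).
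\]

\emph{Step 2. A sparse family.}
For a cube $P$ of generation $k$, let $P^{(i)}\subset P$ be the cube with the same lower corner and $4^{-i}$ times the side. The dyadic cubes $P^{(i)}$ with $0\le i<m$ form a family $\Sscr$. It is $1/2$-sparse, as the sets $P^{(i)}\setminus(P^{(i+1)}\cup\Omega_{k+1})$ show. Each $P^{(i)}$ is a union of cells, so $\avg u_{P^{(i)}}\ge2\alpha\rho^k$. Let $G$ be the union of all the sets $P^{(m)}\setminus\Omega_{k+1}$. Then
\[
 u(G)=2\alpha/\mu,\qquad \A_\Sscr(u\one_{Q_0})\ge\alpha m\,u\quad\text{on }G.
\]

\emph{Step 3. The space.}
Define $p\in(1,2)$ by $4^{n(p-1)}=1+1/(4\alpha)$. Then $p'\approx\alpha$ and $\rho^p4^{-n}\le1-1/(4\alpha)$, so $\|u\one_{Q_0}\|_{L^p}\le8\alpha$. Choose $D\approx\alpha$ with $\M u\le Du$ and $a(L^p)\le D$. Put
\[
 \|f\|_X=\|f\|_{L^p}+\mu\sum_{k\ge0}(2D)^{-k}\int_G\M^kf.
\]
This defines a ball Banach function space with $a(X)\le2D$. Since $\|f\|_{L^p}\le\|f\|_X\le3\mu\|f\|_{L^p}$, we also have $b(X)\lesssim\beta$. Finally,
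\[
 \|u\one_{Q_0}\|_X\le12\alpha,\qquad\|\A_\Sscr(u\one_{Q_0})\|_X\ge\mu\alpha m\,u(G)=2\alpha^2m.
\]
Exhausting $\Sscr$ by finite subfamilies gives $S(X)\ge\alpha m/6$.
\qed

\subsection{Two quasi-Banach examples}
For $k\in\mathbb Z$, put
\[
 \Gamma_k=\{2^k\le|x|<2^{k+1}\},\qquad w_k(x)=\min\{2^{-k}|x|,2^k/|x|\}^{1/2}.
\]
Then $w_k\approx2^{-|k-l|/2}$ on $\Gamma_l$. The $w_k$ are dilates of the minimum of two $A_2$ weights. Hence the constants $C_2(L^2(w_k))=a(L^2(w_k))$ are uniformly bounded.

Recall that $X$ is $r$-convex if $\|(\sum_j|f_j|^r)^{1/r}\|_X\le c(\sum_j\|f_j\|_X^r)^{1/r}$ for all finite families. The next construction follows Kalton's use of submeasures \cite{K}.

\begin{proposition}\label{ex1}
There is a ball quasi-Banach function space with $C_2<\infty$ that is not $r$-convex for any $r>0$.
\end{proposition}

\begin{proof}
Let $W_m$ be the set of $m$-element subsets of $\{1,\dots,2m\}$. Let $U_{m,l}\subset W_m$ consist of those that omit $l$. For $U\subset W_m$, let $\phi_m(U)$ be the least number of sets $U_{m,l}$ that cover $U$. Then $\phi_m(W_m)>m$, because any $m$ indices belong to a common element of $W_m$. Identify the disjoint union of the $W_m$ with $\N$, and put
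\[
 \|c\|_E=\sup_m\sup_{t>0}t\,\phi_m(\{i\in W_m:|c_i|>t\}),\qquad
 \|f\|_X=\big\|\big(\|f\|_{L^2(w_{i^2})}\big)_{i\in\N}\big\|_E.
\]
These are lattice quasi-norms with the Fatou property, and $\|c\|_{\ell^\infty}\le\|c\|_E\le\|c\|_{\ell^1}$. So $X$ contains the indicators of balls. Also $C_2(X)\le\sup_kC_2(L^2(w_k))<\infty$.

For a nonempty finite set $U\subset\N$, let $f_U=\sum_{i\in U}|\Gamma_{i^2}|^{-1/2}\one_{\Gamma_{i^2}}$. Since $|i^2-l^2|\ge i+l$ for $i\ne l$,
\[
 \one_U(i)\lesssim\|f_U\|_{L^2(w_{i^2})}\lesssim\one_U(i)+2^{-i/4}.
\]
Hence $\|f_U\|_X\approx\|\one_U\|_E$. We have $\sum_{l=1}^{2m}f_{U_{m,l}}^r=mf_{W_m}^r$. Thus $r$-convexity would give $m^{1+1/r}\lesssim(2m)^{1/r}$ for all $m$, which is false.
\end{proof}

\begin{proposition}\label{ex2}
There is a ball quasi-Banach function space $X$ such that $\M$ is bounded on $X$ and on $X'$, but $C_q(X)=\infty$ for every $q<\infty$.
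\end{proposition}

\begin{proof}
Consider the Herz norm $\|f\|_H=\sum_{k\in\mathbb Z}\|f\one_{\Gamma_k}\|_{L^2}$ and its associate norm $\|g\|_{H'}=\sup_k\|g\one_{\Gamma_k}\|_{L^2}$. They are equivalent to $\sum_k\|f\|_{L^2(w_k)}$ and $\sup_k\|g\|_{L^2(w_k)}$. So $\M$ is bounded on $H$ and on $H'$.

Split $\N$ into consecutive blocks $I_m$ of length $2^{mn}$. For $k\in\N$ choose a cube $Q_k\subset\Gamma_k$ with $|Q_k|\approx2^{kn}$. Let $Q_{k,i}$ be the concentric cube with $2^{-i}$ times the side, and put $R_k=Q_{k,m}$ for $k\in I_m$. Define
\[
 \sigma_k(f)=|R_k|^{1/2}\sup_{Q\supseteq R_k}\avg{|f|^{3/2}}_Q^{2/3},\qquad
 \|f\|_X=\|f\|_H+\Big(\sum_{k\ge1}\sigma_k(f)^{1/2}\Big)^2.
\]
Splitting $f$ into its parts on and off $3Q$ gives $\sigma_k(\M f)\lesssim\sigma_k(f)$. Thus $a(X)<\infty$.

Let $f$ be supported in $\Gamma_l$. Then $\avg{|f|^{3/2}}_Q^{2/3}\le\|f\|_{L^2}|Q\cap\Gamma_l|^{1/6}|Q|^{-2/3}$. If $|k-l|\ge2$, a cube meeting both $\Gamma_k$ and $\Gamma_l$ has volume $\gtrsim2^{n\max\{k,l\}}$. Hence
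\begin{equation}\label{sig}
 \sigma_k(f)\lesssim2^{-|k-l|/6}\|f\|_{L^2},\qquad\|f\|_X\approx\|f\|_{L^2}.
\end{equation}
Since $\|\cdot\|_X^{1/2}$ is subadditive, $X$ contains the indicators of balls. Moreover, $\|\cdot\|_H\le\|\cdot\|_X$ and \eqref{sig} give $X'=H'$ with equivalent norms. So $\M$ is bounded on $X'$.

Fix $m$, put $J=2^{mn}$, and let $u=\sum_{k\in I_m}2^{-kn/2}\one_{Q_k}$. Since $u\lesssim|x|^{-n/2}$ and $|x|^{-3n/4}\in A_1$, we have $\sigma_k(u)\lesssim J^{-1/2}$ for $k\in I_m$. By \eqref{sig}, $\sum_{k\notin I_m}\sigma_k(u)^{1/2}\lesssim1$. Also $\|u\|_H\approx J$. Therefore $\|u\|_X\lesssim J^{3/2}$.

For $k\in I_m$ and $0\le i<m$, let $f_{k,i}=u\one_{Q_{k,i}\setminus Q_{k,i+1}}$. Then $\sum f_{k,i}\le u$, whereas $\sum T_{Q_{k,i}}f_{k,i}\ge mu/2$ on each $R_k$ with $k\in I_m$. The latter sum thus has quasi-norm $\gtrsim mJ^{3/2}$. Hence $b(X)=\infty$, and Theorem~\ref{C}$(i)$ applies.
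\end{proof}

\section{Applications to local and strong maximal operators}\label{s7}

Theorem~\ref{ext} uses no dyadic structure, so part of Theorem~\ref{A} extends to other bases. For a basis $\B$, define $a,b,L_q,C_q$ using the operators $T_B$, $B\in\B$, and $\M_\B$.

\begin{theorem}\label{bases}
Suppose that, for each $1<p<\infty$, the norm of $\M_\B$ on $L^p(w)$ is bounded by a finite increasing function of the $A_p$ constant of $w$ with respect to $\B$. Then conditions $(a)$--$(d)$ of Theorem~\ref{A}, formed with $\B$, are equivalent for every ball quasi-Banach function space $X$. If $X$ is a ball Banach function space, then $(a)$ says that $\M_\B$ is bounded on $X$ and on $X'$.
\end{theorem}

\begin{proof}
Lemma~\ref{basic} holds for $\B$ with the same proof; countably many sets suffice to compute $\M_\B g$ by Lindel\"of's theorem. This gives the last assertion. It also shows that $(a)$ implies $L_q(X)<\infty$ for every $q\in(1,\infty)$.

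Now suppose that $L_q(X)<\infty$ for a given $q\in(1,\infty)$. The hypothesis with $p=q$ and $p=q'$ bounds $a(L^q(w))=C_q(L^q(w))$ and $b(L^q(w))$ in terms of $[w]_{A_q}$. By Theorem~\ref{ext}, the constants $a(X)$, $b(X)$, and $C_q(X)$ are finite. Hence $(d)\Rightarrow(a)\Rightarrow(c)$, and $(c)\Rightarrow(b)\Rightarrow(d)$ is trivial.
\end{proof}

The hypothesis holds for cubes of side at most $\rho$ by \cite[Lemma~2.11]{Ry}. Thus the local characterization in \cite[Section~6]{SIN} extends to all ball quasi-Banach function spaces. It also holds for axis-parallel rectangles, by iterating the one-dimensional weighted estimate (see \cite[Chapter~IV]{GR}). Theorem~\ref{bases} therefore applies to the strong maximal operator as well.

\end{document}
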